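\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lg}{\mathcal L_g}
\newcommand{\G}{\mathcal G}
\newcommand{\ww}{\mathsf w}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sheets of bubbles for the Yamabe equation]{Sheets of bubbles and the optimal $L^q$ bound\\ for the Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold of dimension $N$ which carries a metric of positive scalar curvature. For every such metric $g$, the positive solutions of the Yamabe equation
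$$-\mathcal L_gu=u^{\frac{N+2}{N-2}}\quad\text{in }(M,g)$$
are bounded in $L^{\frac{N+2}{N-2}}(M)$. Gong and Li asked for the best exponent in this bound. We prove that for $N\ge47$ the exponent cannot be raised: there is a smooth metric on $M$ with a sequence of solutions which is unbounded in $L^q(M)$ for all $q>\frac{N+2}{N-2}$. These solutions blow up on a set of dimension $N-12$, and their limit is not a weak solution. For $25\le N\le46$ we show that the best exponent is strictly less than $\frac{2N}{N-2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $N\ge3$, with scalar curvature $R_g$ and conformal Laplacian $\Lg:=\Delta_g-\beta_NR_g$, where $\beta_N:=\frac{N-2}{4(N-1)}$. We assume that $g$ is of \emph{positive type}, that is, $-\Lg$ is a positive operator. Up to scaling, the metrics of constant scalar curvature conformal to $g$ are the metrics $u^{\frac4{N-2}}g$ with
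\begin{equation}\label{ya}
-\Lg u=u^p,\quad u>0\quad\text{in }M,\qquad p:=\frac{N+2}{N-2}.
\end{equation}
We write $\mathcal M_g$ for the set of solutions. It is not empty, by the works of Yamabe \cite{y}, Trudinger \cite{t}, Aubin \cite{a} and Schoen \cite{s}.

Schoen conjectured that $\mathcal M_g$ is bounded in $L^\infty(M)$ unless $(M,g)$ is conformal to the round sphere. Following contributions of Li and Zhu \cite{lz}, Druet \cite{d}, Marques \cite{m1} and Li and Zhang \cite{lzh}, Khuri, Marques and Schoen \cite{kms} deduced this from the positive mass theorem for $N\le24$. For $N\ge25$ there are smooth counterexamples, due to Brendle \cite{b} and to Brendle and Marques \cite{bm}. Their construction was refined by Marques \cite{m2} and by Gong, Li and Matos \cite{glm}, and it was adapted to singular solutions by Han, Jiang, Wang, Xiong and Zhang \cite{hj}.

A much weaker bound holds in every dimension. If we test \eqref{ya} with the first eigenfunction of $-\Lg$ and use H\"older's inequality, we obtain $\int_Mu^p\,d\nu_g\le C$, with $C$ depending only on $g$. Hence
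\begin{equation}\label{triv}
\int_Mu^q\,d\nu_g\le C\big(\max_Mu\big)^{q-p}\qquad\text{for all }u\in\mathcal M_g\text{ and }q\ge p.
\end{equation}
This raises the following questions when $N\ge25$.
\begin{itemize}
\item[(i)] Is $\mathcal M_g$ bounded in $L^{\frac{2N}{N-2}}(M)$, that is, are the volumes bounded?
\item[(ii)] Is $\mathcal M_g$ bounded in $L^q(M)$ for at least some $q>p$?
\item[(iii)] Is every $L^1$ limit of solutions a distributional solution of $-\Lg u=u^p$?
\end{itemize}

Gong and Li \cite{gl} gave a negative answer to (i) for all $N\ge25$. Their solutions have $k$ bubbles of size $e^{-k}$, with $k\to\infty$. They stay bounded in $L^q(M)$ for each $q<\frac{2N}{N-2}$, so they leave (ii) open. In Problem~1 of \cite{gl}, Gong and Li ask for the value of
$$p^*(N):=\sup\big\{q:\ \mathcal M_g\text{ is bounded in }L^q(M)\text{ for every }(M,g)\text{ of dimension }N\big\}.$$
As far as we know, the only information available for $N\ge25$ was $\frac{N+2}{N-2}\le p^*(N)\le\frac{2N}{N-2}$.

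We solve this problem in all dimensions $N\ge47$, where (ii) and (iii) turn out to have negative answers.

\begin{theorem}\label{main}
Let $N\ge47$. Let $(M,g_0)$ be of positive type and conformally flat in a nonempty open set $\mathcal O$. Then every $C^\infty$ neighbourhood of $g_0$ contains a smooth metric $g$, equal to $g_0$ outside $\mathcal O$, for which there are $u_j\in\mathcal M_g$ with $\max_Mu_j\to\infty$ and with the following properties.
\begin{itemize}
\item[(a)] For every $q\ge p$ there is $c_q>0$ such that $\int_Mu_j^q\,d\nu_g\ge c_q(\max_Mu_j)^{q-p}$.
\item[(b)] The sequence $u_j$ converges in $L^1(M)$ to a function $u\in L^p(M)$ which satisfies
$$-\Lg u=u^p+\sigma$$
in the sense of distributions. Here $\sigma$ is a nonzero positive measure with bounded density on an embedded disc of dimension $N-12$.
\end{itemize}
In particular \eqref{triv} is sharp for every $q$, and
$$p^*(N)=\frac{N+2}{N-2}\qquad\text{for all }N\ge47.$$
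\end{theorem}

In the remaining dimensions we improve the upper bound.

\begin{theorem}\label{low}
Let $25\le N\le46$, let $(M,g_0)$ be of positive type and conformally flat in a nonempty open set, and let
$$q>q_N:=\frac{2N}{N-2}-\frac{2(N-22)(N-24)}{(N-2)^2}.$$
Then every $C^\infty$ neighbourhood of $g_0$ contains a smooth metric $g$ such that $\mathcal M_g$ is unbounded in $L^q(M)$. In particular $p^*(N)\le q_N<\frac{2N}{N-2}$.
\end{theorem}

Both theorems apply to the round sphere. They also apply, with a suitable $g_0$, to every manifold which carries a metric of positive type. Indeed, one can use a cutoff in normal coordinates to make such a metric Euclidean in a ball of radius $r$. As $r\to0$ the new metrics converge in $C^1$, and their scalar curvatures stay bounded and are unchanged outside the ball of radius $2r$. So they are of positive type for small $r$.

Our solutions are sums of $k$ bubbles of size $\mu$, spread over a disc of dimension $m$ at mutual distances of order $\delta$, so that $k\sim\delta^{-m}$. We call such a configuration a \emph{sheet}. The bubbles are held at size $\mu$ by a perturbation of the metric of the kind introduced in \cite{b,bm}, given by a polynomial of degree $d$ in the variables normal to the disc. Smoothness of $g$ limits its effect on the energy of one bubble to order $\mu^{2d}$, and this effect has to dominate the interaction $(\mu/\delta)^{N-2}$ between neighbours. Each bubble contributes about $\mu^{\frac{N-2}2}$ to $\int_Mu^p$. So \eqref{triv} can be saturated when
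$$m\Big(1-\frac{2d}{N-2}\Big)>\frac{N-2}2 .$$
We show that $m=N-12$ and $d=8$ are allowed, and this leads to $N\ge47$.

The sheet has no symmetry, and the positions of its bubbles have to be found. The error in the expansion of the total energy grows with $k$ and is far larger than the interaction of a single pair. To overcome this we use the main idea of the construction of bubble towers by Morabito, Pistoia and Vaira \cite{mpv}. The remainder is split as $\phi_1+\dots+\phi_k$, where $\phi_\ell$ depends only on the first $\ell$ bubbles and has its own pointwise bound. The expansion of the energy then becomes triangular, and moving the last bubble changes only one of the $k$ error terms. We prove this expansion for complex values of the parameters, so that Cauchy's inequalities give derivative bounds which are uniform in $k$.

We also borrow from other works. Weighted supremum norms for a large number of bubbles were used by Wei and Yan \cite{wy}, by Li, Wei and Xu \cite{lwx} for lattices of dimension less than $\frac{N-2}2$, and in \cite{gl}. For exponentially decaying spikes, the energy was maximized over many separated points by Lin, Ni and Wei \cite{lnw}, and configurations with $k$ and $k+1$ spikes were compared by Ao, Wei and Zeng \cite{awz}.

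The metric is built in Section \ref{s2} and the approximate solution in Section \ref{s3}. Section \ref{s4} contains the steps of the reduction and the proofs of the theorems. The estimates stated there are proved in Section \ref{s5}.

We do not determine $p^*(N)$ for $25\le N\le46$, and we do not claim that $47$ is the first dimension in which $p^*(N)=p$. We expect that $p^*(N)>p$ when $N$ is close to $25$.

\section{Metrics perturbed along a sequence of discs}\label{s2}

Set $\alpha:=\frac{N-2}2$. The bubbles
$$U_{\lambda,\zeta}(X):=[N(N-2)]^{\alpha/2}\Big(\frac{\lambda}{\lambda^2+|X-\zeta|^2}\Big)^{\alpha},\qquad\lambda>0,\ \zeta\in\R^N,$$
solve $-\Delta u=u^p$ in $\R^N$. We put $U:=U_{1,0}$. Let $n$ and $d$ be even integers with
\begin{equation}\label{nd}
4\le n<N,\qquad4\le d<\alpha .
\end{equation}
We set $m:=N-n$, write $X=(x,y)\in\R^n\times\R^m$, and identify $\R^n$ with $\R^n\times\{0\}$.

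\subsection{A family of polynomial tensors}
Regard $\R^n$ as $\C^{n/2}$, let $x^\perp:=\sqrt{-1}\,x$, and define
$$H_0(x):=|x|^2\,\mathrm{Id}_{\R^n}-x\otimes x-(n-1)\,x^\perp\otimes x^\perp .$$
We extend $H_0$ by zero to an $N\times N$ matrix. It is trace-free, divergence-free and harmonic. Moreover $H_0(x)X=0$, and $|H_0|^2=K_n|x|^4$ with $K_n:=(n-1)(n-2)$. Given a real polynomial $\psi(s)=\sum_{i=1}^{d/2}a_is^i$, we set
$$H(x):=|x|^{-2}\psi(|x|^2)H_0(x).$$
This is a polynomial of degree at most $d$, and
\begin{equation}\label{tt}
\operatorname{tr}H=0,\qquad\operatorname{div}H=0,\qquad H(x)X=0 .
\end{equation}
Since $|\partial H_0|^2=\frac12\Delta|H_0|^2=2(n+2)K_n|x|^2$, we have $|H|^2=K_n\psi(|x|^2)^2$ and $|\partial H|^2=2K_nP(|x|^2)$, where
$$P(s):=\frac{n\psi(s)^2}s+2s\psi'(s)^2=\sum_{i,l}(n+2il)a_ia_ls^{i+l-1}=:\sum_{q=1}^{d-1}P_qs^q .$$
The effect of $H$ on the energy of a bubble will be described by
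$$\mathcal F(\lambda,\xi):=\int_{\R^N}\Big(\frac14|H\nabla U_{\lambda,\xi}|^2-\frac{\beta_N}8|\partial H|^2U_{\lambda,\xi}^2\Big)dX,\qquad\lambda>0,\ \xi\in\R^n .$$
The integral converges because $d<\alpha$. The tensor $H$ is invariant under the unitary group of $\C^{n/2}$, so $\mathcal F$ is radial in $\xi$.

We shall use the formula
\begin{equation}\label{gamma}
\int_{\R^N}\frac{|x|^{2q}\,dX}{(1+|X|^2)^b}=\pi^{N/2}\,\frac{\Gamma(q+\frac n2)\,\Gamma(b-q-\frac N2)}{\Gamma(\frac n2)\,\Gamma(b)},\qquad b>q+\tfrac N2 .
\end{equation}
It shows that the numbers $I_q:=\int_{\R^N}|x|^{2q}U^2dX$ satisfy
\begin{equation}\label{moments}
I_q=C_{N,n}\,\Gamma\big(q+\tfrac n2\big)\Gamma\big(\tfrac N2-2-q\big),\qquad\frac{I_{q+1}}{I_q}=\frac{n+2q}{N-6-2q}.
\end{equation}
By \eqref{tt} we have $H\nabla U_{\lambda,0}=0$. Hence $\mathcal F(\lambda,0)=-\frac14\beta_NK_nG_\psi(\lambda)$, where
$$G_\psi(\lambda):=\int_{\R^N}P(|x|^2)U_{\lambda,0}^2\,dX=\sum_{q=1}^{d-1}P_qI_q\lambda^{2q+2}.$$
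Note that $G_\psi>0$ on $(0,\infty)$ if $\psi\ne0$.

\begin{definition}
A pair $(n,d)$ of even integers satisfying \eqref{nd} is \emph{admissible} in dimension $N$ if $G_\psi'$ takes a negative value on $(0,\infty)$ for some $\psi$.
\end{definition}

\begin{lemma}\label{nondeg}
If $(n,d)$ is admissible, then $\psi$ can be chosen so that
\begin{equation}\label{taylor}
\mathcal F(\lambda,\xi)=-b_*+\tfrac12b_0(\lambda-1)^2+\tfrac12b_1|\xi|^2+O\big(|\lambda-1|^3+|\xi|^3\big)
\end{equation}
near $(1,0)$, with $b_*>0$, $b_0\ne0$ and $b_1\ne0$.
\end{lemma}

\begin{proof}
Since $\mathcal F$ is radial in $\xi$, we need $G_\psi'(1)=0$, $G_\psi''(1)\ne0$ and $\Delta_\xi\mathcal F(1,0)\ne0$. By \eqref{tt},
$$H\nabla U_{\lambda,\xi}=\frac{(N-2)U_{\lambda,\xi}}{\lambda^2+|X-\xi|^2}\,H\xi .$$
Using \eqref{gamma} and writing $q=i+l-1$, we get
\begin{align*}
\Delta_\xi\mathcal F(1,0)&=\frac{(N-2)^2}2\int_{\R^N}\frac{|H|^2U^2}{(1+|X|^2)^2}\,dX-\frac{\beta_N}8\int_{\R^N}U^2\,\Delta|\partial H|^2\,dX\\
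&=\frac{\beta_NK_n}2\sum_{i,l}(N-4-2q)\,I_q\,\big[n+2q-q(n+2il)\big]a_ia_l .
\end{align*}
The coefficient of $a_1^2$ vanishes, and that of $a_1a_2$ does not. So $\Delta_\xi\mathcal F(1,0)$ is affine in $a_1$, and its slope is a nonzero linear function of $a':=(a_2,\dots,a_{d/2})$.

The scaling $\psi(s)\mapsto\psi(\lambda^2s)$ changes $G_\psi$ into $G_\psi(\lambda\,\cdot)$. Therefore the quadratic form $\mathcal Q(a):=G_\psi'(1)$ takes a negative value. Its coefficient of $a_1^2$ is positive. Hence, for $a'$ in a nonempty open set, the equation $\mathcal Q(a_1,a')=0$ has two simple real roots $a_1$. Choose such an $a'$ for which the above slope is not zero. Then $\Delta_\xi\mathcal F(1,0)\ne0$ at one of the two roots, and so
$$\mathcal Z:=\{a:\ \mathcal Q(a)=0,\ \nabla\mathcal Q(a)\ne0,\ \Delta_\xi\mathcal F(1,0)\ne0\}$$
is a nonempty smooth hypersurface.

The derivative of $\mathcal Q$ along the scaling flow is $G_\psi'(1)+G_\psi''(1)$. If $G_\psi''(1)$ vanished everywhere on $\mathcal Z$, this flow would be tangent to $\mathcal Z$. For $a\in\mathcal Z$ the polynomial $G_\psi$ would then be constant near $\lambda=1$. This is impossible, because $G_\psi(1)>0=G_\psi(0)$.
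\end{proof}

\subsection{Two admissible pairs}

\begin{lemma}\label{examples}
The pair $(12,8)$ is admissible for every $N\ge47$. The pair $(24,10)$ is admissible for every $N\ge25$.
\end{lemma}

\begin{proof}
Let us indicate the dimension by a superscript, and let $N'>N$. By \eqref{moments} and Euler's beta integral, there is $C>0$ such that
$$G^N_\psi(\lambda)=C\int_0^1G_\psi^{N'}\big(\lambda s^{-1/2}\big)\,s^{\frac N2-2}(1-s)^{\frac{N'-N}2-1}ds .$$
So if $G^{N'}_\psi$ is nondecreasing, then $G^N_\psi$ is nondecreasing too. It is therefore enough to treat $N=47$ and $N=25$. We take
\begin{align*}
\psi(s)&=15s-54s^2+60s^3-20s^4&&\text{if }(N,n,d)=(47,12,8),\\
\psi(s)&=9700s-7400s^2+1600s^3-100s^4+s^5&&\text{if }(N,n,d)=(25,24,10).
\end{align*}
By \eqref{moments}, $G_\psi'(1)=2I_1\pi_1$, where
$$\pi_{d-1}:=dP_{d-1},\qquad\pi_q:=(q+1)P_q+\frac{n+2q}{N-6-2q}\,\pi_{q+1}.$$
In the following table the $P_q$ are exact, and the rational numbers $\pi_q$ are rounded to the last digit shown.
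$$\begin{array}{c|rr|rr}
&\multicolumn{2}{c|}{N=47}&\multicolumn{2}{c}{N=25}\\
q&P_q&\pi_q&P_q&\pi_q\\ \hline
9&&&74&740\\
8&&&-12800&-105333\\
7&17600&140800.00&732800&5061867\\
6&-86400&-488275.86&-16011200&-86045943\\
5&168480&664361.65&167379600&679215149\\
4&-167520&-434956.58&-914560000&-2596901384\\
3&90720&139188.05&2683520000&4741230652\\
2&-25920&-17570.57&-4019680000&-3208742783\\
1&3150&-7.39&2446340000&-14808962
\end{array}$$
In both cases $\pi_1<0$.
\end{proof}

\subsection{The metric}
From now on we fix an admissible pair $(n,d)$, a polynomial $\psi$ as in Lemma \ref{nondeg}, and a number $\gamma>0$ such that
\begin{equation}\label{gam}
(1-\gamma)\alpha>d,\qquad m\gamma\le\alpha .
\end{equation}
A conformal change of the metric multiplies all solutions by one smooth positive function, and so it does not affect our statements. We may therefore assume that $\mathcal O$ contains a coordinate ball $\{|X|<20\}$ in which $g_0$ is Euclidean.

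Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Let $\theta\in C_c^\infty(\{|y|<2\})$ satisfy
$$\theta=1\ \text{ if }|y|\le\tfrac12,\qquad\theta\ge1\ \text{ if }|y|\le1,\qquad\theta=2\ \text{ if }|y|=1 .$$
The function $\theta$ will keep the bubbles away from the edge of the disc. For integers $j\ge j_0\ge20$ we set
$$\mu_j:=e^{-j},\qquad\rho_j:=j^{-2},\qquad\tau_j:=j^5\mu_j^{(1-\gamma)\alpha},\qquad x_j:=(10/j,0,\dots,0)\in\R^n,$$
and
\begin{equation}\label{metric}
h(x,y):=\sum_{j\ge j_0}\tau_j\,\theta(y)\,\chi\Big(\frac{|x-x_j|}{2\rho_j}\Big)H\Big(\frac{x-x_j}{\mu_j}\Big).
\end{equation}
The summands have disjoint supports. The $C^l$ norm of the $j$-th one is at most $C_lj^{2l}\tau_j\mu_j^{-d}$, which decays exponentially in $j$ by \eqref{gam}. So $h$ is smooth, and $h\to0$ in $C^\infty$ as $j_0\to\infty$.

We define $g:=\exp(h)$ in the coordinate ball and $g:=g_0$ elsewhere. We fix $j_0$ so large that $g$ is of positive type and lies in the prescribed neighbourhood of $g_0$. In the ball we have $d\nu_g=dX$. The $j$-th solution will concentrate on the disc
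$$\Sigma_j:=\{x_j\}\times\{|y|\le1\}.$$

\section{The ansatz}\label{s3}

\subsection{Preliminaries}
We write $|z-z'|$ for the $g_0$-distance, which is the Euclidean distance in $\{|X|<5\}$. Integrals over subsets of $M$ are taken with respect to $d\nu_g$. Let $\G:=(-\Lg)^{-1}$. Since $g$ is of positive type, the kernel of $\G$ lies between two positive multiples of $|z-z'|^{2-N}$; see for instance \cite{dhr}.

We need two more known facts. First, by \cite{be}, the solutions in $\mathcal D^{1,2}(\R^N)$ of $-\Delta\phi=pU^{p-1}\phi$ are spanned by
$$Z_0:=\partial_\lambda U_{\lambda,\zeta}\big|_{(1,0)},\qquad Z_a:=\partial_{\zeta_a}U_{\lambda,\zeta}\big|_{(1,0)},\quad a=1,\dots,N.$$
Second, by \cite[Proposition 4]{bm}, on an open set where $h$ is trace-free and divergence-free and $|h|\le1$, the metric $g=\exp(h)$ satisfies
\begin{equation}\label{scal}
\big|R_g+\tfrac14|\partial h|^2\big|\le C\big(|h|^2|\partial^2h|+|h||\partial h|^2\big).
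\end{equation}

We drop the index $j$ from $\mu_j,\rho_j,\tau_j$. Given a large number $A$, we put
$$\delta:=A\mu^\gamma,\qquad\omega:=(\mu/\delta)^\alpha,\qquad\eta:=j^{-4},\qquad\eps:=A^{-m(p-1)}+j^{-1}.$$
\emph{All statements below hold for $A$ large enough and for $j$ large enough in terms of $A$. Unless we say otherwise, the constants $c,C>0$, and those implicit in $O(\cdot)$ and in the two-sided bounds $\asymp$, do not depend on $A$, on $j$, or on the number and the parameters of the bubbles.}

The quantities $\mu/\delta$, $\delta/\rho$ and $\tau\mu^{-d}$ decay exponentially in $j$, so they are smaller than any fixed power of $1/j$. Since $\tau=j^5A^\alpha\omega$, for $j\ge A^{2\alpha}$ we have
\begin{equation}\label{orders}
\tau\eta\ge j\omega,\qquad\tau\eta^2\le j^{-2}\omega,\qquad\tau^2\eta^3\le j^{-1}\omega^2 .
\end{equation}

\subsection{The sheet}
For $k\ge1$ consider the sets
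\begin{align*}
\Omega_k&:=\{\mathbf y=(y_1,\dots,y_k)\in(\R^m)^k:\ |y_i|\le1,\ |y_i-y_l|\ge\delta\text{ for }i\ne l\},\\
\mathcal T_k&:=\{\mathbf t=(t_1,\dots,t_k)\in(\C^{n+1})^k:\ |\mathbf t|_\infty:=\max_{i,a}|t_{ia}|<\eta\}.
\end{align*}
We call $\mathbf y\in\Omega_k$ \emph{interior} if all the inequalities are strict. For $(\mathbf y,\mathbf t)\in\Omega_k\times\mathcal T_k$ we set
$$X_i:=(x_j,y_i)\in\Sigma_j,\qquad\lambda_i:=1+t_{i0},\qquad\xi_i:=(t_{i1},\dots,t_{in}),$$
and
$$U_i(X):=\mu^{-\alpha}U_{\lambda_i,\xi_i}\Big(\frac{X-X_i}\mu\Big),\qquad\chi_i(X):=\chi\Big(\frac{|X-X_i|}\rho\Big).$$
In the formulas for $U_{\lambda,\xi}$, for $\mathcal F$ and for the energy, the squared norm of a complex vector means the sum of the squares of its components, and powers are principal branches. Thus $U_i$ is holomorphic in $t_i$, and $U_i=U_i^0(1+O(\eta))$, where $U_i^0$ corresponds to $t_i=0$. Also $\mathcal F$ is holomorphic near $(1,0)$. Our approximate solution is
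$$W:=\sum_{i=1}^kW_i,\qquad W_i:=\G(\chi_iU_i^p).$$

We now introduce the weights. Let $r_i(z):=\mu+|z-X_i|$ and $r:=\min_ir_i$, and put
$$B_i:=\mu^\alpha r_i^{2-N},\qquad w_i:=B_i\Big(\frac{r_i}{r_i+\delta}\Big)^\alpha,\qquad B:=\sum_{i=1}^kB_i,\qquad w:=\sum_{i=1}^kw_i .$$
Let $D_i$ and $2D_i$ be the open balls with centre $X_i$ and radii $\delta/4$ and $\delta/2$. The balls $2D_i$ are disjoint. A ball of radius $R\ge\delta/4$ contains at most $C(R/\delta)^m$ of the points $X_i$. Summing over dyadic shells, we get
\begin{equation}\label{count}
\sum_{i:\,|z-X_i|\ge R}|z-X_i|^{2-N}\le C\delta^{-m}R^{2-n}\qquad\text{for }z\in M,\ R\ge\delta/4 .
\end{equation}
In particular,
\begin{equation}\label{far}
\sum_{i:\,z\notin D_i}B_i(z)\le C\bar B(z),\qquad\bar B:=\frac{\mu^\alpha\delta^{-m}}{(\delta+\dist(\cdot,\Sigma_j))^{n-2}}\le B_*:=\mu^\alpha\delta^{2-N}.
\end{equation}
The following consequences of the definitions and of \eqref{far} will be used often:
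\begin{equation}\label{elem}
\begin{aligned}
&w_i\asymp B_i&&\text{in }M\setminus D_i,\\
&w_i\asymp\omega r_i^{-\alpha}=B_*(\delta/r_i)^\alpha,\qquad w_l\asymp w_l(X_i)\ \text{ for }l\ne i&&\text{in }2D_i,\\
&B\asymp B_i,\qquad w\asymp w_i,\qquad\bar B\asymp B_*&&\text{in }D_i .
\end{aligned}
\end{equation}
Note also that $B_i^{p-1}=\mu^2r_i^{-4}$, $B_*^{p-1}=\mu^2\delta^{-4}$ and $\mu^\alpha B_*=\omega^2$.

\subsection{Setting of the problem}
For $\re u\ge0$ let $f(u):=u^p$ and $F(u):=u^{p+1}/(p+1)$. The energy and its gradient are
$$J(u):=\frac12\int_M\big(|\nabla u|_g^2+\beta_NR_gu^2\big)-\int_MF(u),\qquad J'(u):=-\Lg u-f(u).$$
We denote by $J_0$ the Euclidean energy of $U$. For $a=0,\dots,N$ let
$$Y_a(X):=\chi(|X|)Z_a(X),\qquad Y_{ia}(X):=\mu^{-\alpha-2}Y_a\Big(\frac{X-X_i}\mu\Big).$$
The matrix $\int_{\R^N}Y_aZ_b$ is diagonal and positive. The functions $Y_{ia}$ do not depend on $\mathbf t$.

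We first look for a function $\Phi$ and numbers $\kappa=(\kappa_{ia})$ such that
\begin{equation}\label{proj}
J'(W+\Phi)=\sum_{i,a}\kappa_{ia}Y_{ia},\qquad\int_M\Phi Y_{ia}=0\quad\text{for all }i,a .
\end{equation}
We then choose real parameters for which $\kappa=0$. If $\ww$ is one of the weights $w_1,\dots,w_k,w$, we use the norms
$$\|\phi\|_\ww:=\max_M\frac{|\phi|}\ww,\qquad|\kappa|_\ww:=\max_{i,a}\frac{|\kappa_{ia}|}{\mu^\alpha\ww(X_i)},\qquad\|(\phi,\kappa)\|_\ww:=\|\phi\|_\ww+|\kappa|_\ww$$
on $C(M;\C)\times\C^{k(N+1)}$. The linear part of \eqref{proj} will be compared with the operator
$$\mathcal S(\phi,\kappa):=\Big(\phi-\G\Big(V\phi+\sum_{i,a}\kappa_{ia}Y_{ia}\Big),\ \Big(\int_M\phi Y_{ia}\Big)_{i,a}\Big),\qquad V:=\sum_{i=1}^kf'(U_i^0)\mathbf 1_{D_i}.$$

\section{The Lyapunov--Schmidt procedure}\label{s4}

\subsection{The remainder term: solving problem \eqref{proj}}
The four results of this subsection are proved in Section \ref{s5}. We begin with a single bubble. With the constants of \eqref{taylor}, put $b_a:=b_1$ for $2\le a\le n$ and
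$$Q(t_i):=\frac12\sum_{a=0}^nb_at_{ia}^2 .$$

\begin{lemma}\label{one}
We have $cB_i\le\re W_i\le|W_i|\le CB_i$ in $M$, and $|W_i-U_i|\le Cj^{-2}w_i$ in $D_i$. Moreover,
$$J(W_i)=J_0+\tau^2\theta(y_i)^2\big(Q(t_i)-b_*\big)+O(\omega^2/j).$$
\end{lemma}

The next lemma controls the joint effect of all the bubbles. It is here that we need the condition $m\gamma\le\alpha$.

\begin{lemma}\label{pot}
For every $\ww\in\{w_1,\dots,w_k,w\}$ we have, in $M$,
$$\G(\bar B^{p-1}\ww)\le C\eps\,\ww,\qquad\G(B^{p-1}\ww)\le C\Big(\frac{\mu^2}{r^2}+\eps\Big)\ww .$$
\end{lemma}

It allows us to invert $\mathcal S$ in all the weighted norms at once.

\begin{lemma}\label{lin}
The operator $\mathcal S$ is invertible, and $\|(\phi,\kappa)\|_\ww\le C\|\mathcal S(\phi,\kappa)\|_\ww$ for every $\ww\in\{w_1,\dots,w_k,w\}$.
\end{lemma}

We can now solve \eqref{proj} and split the remainder in the manner of \cite{mpv}.

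\begin{proposition}\label{rem}
There is $c_0>0$ such that, for every $k$ and every $(\mathbf y,\mathbf t)\in\Omega_k\times\mathcal T_k$, problem \eqref{proj} has exactly one solution $(\Phi_k,\kappa)$ with $\|\Phi_k\|_w\le c_0$. It has the following properties.
\begin{itemize}
\item[(i)] $\|\Phi_k\|_w\le C\eps$, $|\kappa_{ia}|\le C\omega$, and $cB\le\re(W+\Phi_k)\le|W+\Phi_k|\le CB$.
\item[(ii)] $(\Phi_k,\kappa)$ is continuous in $(\mathbf y,\mathbf t)$, smooth when $\mathbf y$ is interior, holomorphic in $\mathbf t$, and real for real $\mathbf t$. The function $\Phi_k$ does not depend on the order of the pairs $(y_i,t_i)$.
\item[(iii)] Let $\Phi_\ell$ be the solution associated with the first $\ell$ pairs, let $\Phi_0:=0$, and let $\phi_\ell:=\Phi_\ell-\Phi_{\ell-1}$. Then $\Phi_k=\phi_1+\dots+\phi_k$, and
$$|\phi_\ell|\le Cw_\ell\ \text{ in }M,\qquad|\phi_\ell|\le C\eps w_\ell\ \text{ in }D_\ell .$$
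\end{itemize}
\end{proposition}

\subsection{The reduced problem: proofs of Theorems \ref{main} and \ref{low}}
The reduced energy is
$$\widetilde J_k(\mathbf y,\mathbf t):=J(W+\Phi_k),\qquad\widetilde J_0:=0 .$$
It is invariant under permutations of the pairs $(y_i,t_i)$. For $\ell\le k$, the function $\widetilde J_\ell$ is always evaluated at the first $\ell$ pairs. We set
$$S_\ell(\mathbf y):=\sum_{i<\ell}\Big(\frac\mu{|y_i-y_\ell|}\Big)^{N-2}.$$
By \eqref{count}, $S_\ell\le C\omega^2$. The following proposition is also proved in Section \ref{s5}.

\begin{proposition}\label{red}
\begin{itemize}
\item[(i)] If $\mathbf y$ is interior, $\mathbf t$ is real and $(\mathbf y,\mathbf t)$ is a critical point of $\widetilde J_k$, then $W+\Phi_k$ solves \eqref{ya}.
\item[(ii)] On $\Omega_k\times\mathcal T_k$ we have, for $\ell=1,\dots,k$,
\begin{equation}\label{incr}
\widetilde J_\ell=\widetilde J_{\ell-1}+J_0+\tau^2\theta(y_\ell)^2\big(Q(t_\ell)-b_*\big)-\Upsilon_\ell+O(\eps\omega^2).
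\end{equation}
Here $|\Upsilon_\ell|\le CS_\ell$, and $\Upsilon_\ell\ge cS_\ell$ when $\mathbf t$ is real.
\end{itemize}
\end{proposition}

We first eliminate the variable $\mathbf t$.

\begin{lemma}\label{elim}
For every $\mathbf y\in\Omega_k$, the function $\widetilde J_k(\mathbf y,\cdot)$ has exactly one critical point $\mathbf t(\mathbf y)$ in the real cube $\{|\mathbf t|_\infty\le\eta/2\}$. The map $\mathbf y\mapsto\mathbf t(\mathbf y)$ is smooth at interior points. The function $E_k(\mathbf y):=\widetilde J_k(\mathbf y,\mathbf t(\mathbf y))$ is continuous and invariant under permutations. With $E_0:=0$, it satisfies
\begin{equation}\label{Einc}
-CS_k-C\eps\omega^2\le E_k(\mathbf y)-E_{k-1}(y_1,\dots,y_{k-1})-J_0+b_*\tau^2\theta(y_k)^2\le-cS_k+C\eps\omega^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\mathbf y$, and consider the holomorphic function
$$\mathcal R(\mathbf t):=\widetilde J_k(\mathbf y,\mathbf t)-\tau^2\sum_{i=1}^k\theta(y_i)^2Q(t_i).$$
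Given $i$, we reorder the bubbles so that the $i$-th one comes last, and we apply \eqref{incr} with $\ell=k$. We find that $\mathcal R$ differs by $O(\omega^2)$ from a function which does not depend on $t_i$. By Cauchy's inequality,
$$|\partial_{t_{ia}}\mathcal R|\le C\omega^2/\eta\qquad\text{for }|\mathbf t|_\infty\le3\eta/4 .$$
Now let $|\mathbf t|_\infty\le\eta/2$. We apply Cauchy's inequality to $z\mapsto\partial_{t_{ia}}\mathcal R(\mathbf t+z\mathbf s)$ on the disc $|z|\le\eta/4$, for all $\mathbf s$ with $|\mathbf s|_\infty\le1$. Together with \eqref{orders}, the two bounds give
\begin{equation}\label{cauchy}
|\partial_{t_{ia}}\mathcal R|\le Cj^{-2}\tau^2\eta,\qquad\sum_{l,b}|\partial_{t_{lb}}\partial_{t_{ia}}\mathcal R|\le Cj^{-2}\tau^2 .
\end{equation}

The critical points of $\widetilde J_k(\mathbf y,\cdot)$ are the fixed points of the map with components
$$-\big(\tau^2\theta(y_i)^2b_a\big)^{-1}\partial_{t_{ia}}\mathcal R(\mathbf t).$$
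By \eqref{cauchy}, this map is a contraction of the real cube into its interior. This defines $\mathbf t(\mathbf y)$. The Hessian of $\widetilde J_k(\mathbf y,\cdot)$ is strictly diagonally dominant, so the implicit function theorem gives the smoothness.

Let $\mathbf t^+$ collect the coordinates $t_{ia}$ with $b_a>0$, and let $\mathbf t^-$ collect those with $b_a<0$. One of the two groups may be empty. By diagonal dominance, $\widetilde J_k$ is convex in $\mathbf t^+$ and concave in $\mathbf t^-$ on the cube. Its critical value is therefore
$$E_k(\mathbf y)=\min_{\mathbf t^+}\max_{\mathbf t^-}\widetilde J_k(\mathbf y,\mathbf t).$$
This gives the continuity and the symmetry of $E_k$. The same min-max, applied to $\widetilde J_{k-1}+\tau^2\theta(y_k)^2Q(t_k)$, gives $E_{k-1}$, because the two summands depend on separate variables. Since the min-max preserves inequalities, \eqref{Einc} follows from \eqref{incr}.
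\end{proof}

\begin{proposition}\label{exist}
There are constants $A$ and $L$ such that, for all large $j$ and for $k:=\lfloor(4L\delta)^{-m}\rfloor$, there exist $\mathbf y\in\Omega_k$ and $u_j\in\mathcal M_g$ with $u_j\asymp B$ in $M$.
\end{proposition}

\begin{proof}
Let $L\ge1$. Since $k(L\delta)^m<2^{-m}$, the disc $\{|y|\le\frac12\}$ cannot be covered by $k$ balls of radius $L\delta$. Choosing points one after another, we see that $\Omega_k\ne\emptyset$. Let $\mathbf y$ be a maximum point of $E_k$ on the compact set $\Omega_k$.

Choose $y^*$ with $|y^*|\le\frac12$ and $|y^*-y_i|\ge L\delta$ for all $i<k$. Then $\mathbf y^*:=(y_1,\dots,y_{k-1},y^*)$ belongs to $\Omega_k$. We have $\theta(y^*)=1$, and $S_k(\mathbf y^*)\le CL^{2-n}\omega^2$ by \eqref{count}. We insert \eqref{Einc} on both sides of $E_k(\mathbf y^*)\le E_k(\mathbf y)$. The term $E_{k-1}$, which contains all the other errors, cancels. We obtain
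$$b_*\tau^2\big(\theta(y_k)^2-1\big)+cS_k(\mathbf y)\le C\big(L^{2-n}+\eps\big)\omega^2 .$$
Both terms on the left are nonnegative, and $\tau\ge\omega$. Hence, if $L$, $A$ and then $j$ are large, we have $\theta(y_k)<2$ and $S_k(\mathbf y)<\omega^2$. The first inequality gives $|y_k|<1$. The second gives $|y_i-y_k|>\delta$ for all $i<k$.

By symmetry the same holds for every index in place of $k$, so $\mathbf y$ is interior. Therefore $(\mathbf y,\mathbf t(\mathbf y))$ is a critical point of $\widetilde J_k$. Propositions \ref{red}(i) and \ref{rem}(i) complete the proof.
\end{proof}

In the two proofs below $A$ and $L$ are fixed, and the constants may depend on them. We have $k\asymp\mu^{-m\gamma}$, and $u_j\ge c\mu^{-\alpha}$ in each ball $\{|X-X_i|<\mu\}$. Together with \eqref{far}, this gives
\begin{equation}\label{norms}
\max_Mu_j\asymp\mu^{-\alpha},\qquad\int_Mu_j^q\ge c_q\,\mu^{N-m\gamma-\alpha q}.
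\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Lemma \ref{examples} we may take $(n,d)=(12,8)$. Let $\gamma:=\alpha/m$. The condition $(1-\gamma)\alpha>8$ is equivalent to $N^2-56N+428>0$, which holds for $N\ge47$. So \eqref{gam} is satisfied. Since $N-m\gamma=\alpha p$, assertion (a) follows from \eqref{norms}.

We prove (b). Let $\mathcal D_j:=\bigcup_iD_i$ and $\Sigma:=\{0\}\times\{|y|\le1\}$. By \eqref{far},
$$u_j\le C\dist(\cdot,\Sigma_j)^{-10}\quad\text{in }M\setminus\mathcal D_j .$$
By elliptic estimates, a subsequence converges in $C^2_{\rm loc}(M\setminus\Sigma)$ to a function $u$. It also converges in $L^1(M)$, because it is bounded in $L^p(M)$. The disc $\Sigma_j$ has codimension $12$, and $10p<12$. So the functions $u_j^p\mathbf 1_{M\setminus\mathcal D_j}$ are bounded in $L^s(M)$ for some $s>1$, and they converge to $u^p$ in $L^1(M)$.

The measure $\sigma_j:=u_j^p\mathbf 1_{\mathcal D_j}d\nu_g$ gives each $D_i$ a mass comparable to $\mu^\alpha\asymp\delta^m$. Hence its total mass is comparable to $1$, and a ball of radius $R\ge\delta$ has mass at most $CR^m$. A subsequence converges weakly to a nonzero measure $\sigma$ supported in $\Sigma$, for which every ball of radius $R$ has mass at most $CR^m$. Thus $\sigma$ has bounded density on $\Sigma$. Passing to the limit in \eqref{ya}, we obtain $-\Lg u=u^p+\sigma$.
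\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{low}]
By Lemma \ref{examples} we may take $(n,d)=(24,10)$. Since $m=N-24\le\alpha$ for $N\le46$, every $\gamma\in(0,\frac{N-22}{N-2})$ satisfies \eqref{gam}. As $\gamma$ increases to $\frac{N-22}{N-2}$, the number $(N-m\gamma)/\alpha$ decreases to $q_N$. We choose $\gamma$ so that it is less than $q$, and we apply \eqref{norms}.
\end{proof}

\section{Appendix}\label{s5}

We shall use the standard convolution bounds
\begin{equation}\label{conv}
\G(r_i^{-s})\le Cr_i^{2-s}\quad\text{for fixed }s\in(2,N),\qquad\G(B_i^p)\le CB_i .
\end{equation}
Since $1<p<2$, we have
\begin{equation}\label{fprime}
|f'(u)-f'(s)|\le Cs^{p-2}|u-s|\qquad\text{for }s>0,\ \re u\ge0 .
\end{equation}
Finally, let $u$ and $v$ be smooth functions with nonnegative real parts. The trapezoidal rule is exact for the quadratic part of $J$, and so
\begin{equation}\label{trap}
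J(u)-J(v)=\frac12\int_M\big(J'(u)+J'(v)\big)(u-v)+O\Big(\int_M(|u|+|v|)^{p-1}|u-v|^2\Big).
\end{equation}

\begin{proof}[\bf Proof of Lemma \ref{one}]
We have $U_i^p=(U_i^0)^p(1+O(\eta))$. The upper bound for $|W_i|$ follows from \eqref{conv}. The lower bound for $\re W_i$ follows by keeping only the ball $\{|X-X_i|<\mu\}$ in the integral which defines $W_i$.

\smallskip
\emph{Step 1: the pointwise error.} On the support of $\chi_i$ we have $h=\tau\theta(y)H((x-x_j)/\mu)$. There $h$ is trace-free and divergence-free, it annihilates the vector $X-X_i$, and
$$|\partial^lh|\le CTr_i^{-l}\quad(l=0,1,2),\qquad T:=\tau(r_i/\mu)^d\le\tau\mu^{-d}\le\eta^3 .$$
It follows that
$$\partial_a(h_{ab}\partial_bU_i)=h_{ab}\partial_{ab}U_i=\frac{N(N-2)\,\mu^2\,h(\xi_i,\xi_i)\,U_i}{(\mu^2\lambda_i^2+|X-X_i-\mu\xi_i|^2)^2}=O(\eta^2Tr_i^{-2}B_i).$$
Since $\det g=1$ and by \eqref{scal}, the other terms of $(\Lg-\Delta)U_i$ are $O(T^2r_i^{-2}B_i)$. As $d<\alpha$, we have $Tr_i^{-2}B_i\le\tau r_i^{-\alpha-2}$.

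The terms of $\Lg(\chi_iU_i)$ which contain a derivative of $\chi_i$, and the function $\chi_iU_i^p-f(\chi_iU_i)$, are supported where $r_i\asymp\rho$. They are bounded by $C\mu^\alpha\rho^{-N}=C\omega(\delta/\rho)^\alpha\rho^{-\alpha-2}$. By \eqref{orders} we conclude that
\begin{equation}\label{err}
|\Lg(\chi_iU_i)+\chi_iU_i^p|+|\chi_iU_i^p-f(\chi_iU_i)|\le Cj^{-2}\omega\,r_i^{-\alpha-2}.
\end{equation}
Since $W_i-\chi_iU_i=\G\big(\Lg(\chi_iU_i)+\chi_iU_i^p\big)$, estimate \eqref{conv} gives
\begin{equation}\label{diff}
|W_i-\chi_iU_i|\le Cj^{-2}\omega\,r_i^{-\alpha}\quad\text{in }M.
\end{equation}
In $D_i$ we have $\chi_i=1$, and this is the stated bound.

\smallskip
\emph{Step 2: the energy.} By \eqref{err}, \eqref{diff} and the inequality $B_i^{p-1}\le r_i^{-2}$, both $J'(W_i)$ and $J'(\chi_iU_i)$ are $O(j^{-2}\omega r_i^{-\alpha-2})$. So \eqref{trap} yields
$$|J(W_i)-J(\chi_iU_i)|\le Cj^{-4}\omega^2\int_Mr_i^{-N}\le Cj^{-3}\omega^2 .$$

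The Euclidean energy of $U_i$ is holomorphic in $t_i$ and equals $J_0$ for real $t_i$. Hence it equals $J_0$ for all $t_i$. With $\mathcal B:=\{|X-X_i|<\rho\}$, we get
$$J(\chi_iU_i)=J_0+\frac12\int_{\mathcal B}\Big((e^{-h}-\mathrm{Id})(\nabla U_i,\nabla U_i)+\beta_NR_gU_i^2\Big)+O\big((\mu/\rho)^{N-2}\big).$$
As observed in \cite{b,bm}, the matrix $\partial_aU_i\,\partial_bU_i-\beta_N\partial_{ab}(U_i^2)$ is a multiple of the identity. Since $h$ is trace-free and divergence-free, the term which is linear in $h$ reduces to an integral over $\partial\mathcal B$, and it is $O((\mu/\rho)^{N-2})$. Note that $(\mu/\rho)^{N-2}=\omega^2(\delta/\rho)^{N-2}\le\omega^2/j$.

By \eqref{scal}, what remains is
$$\int_{\mathcal B}\Big(\frac14|h\nabla U_i|^2-\frac{\beta_N}8|\partial h|^2U_i^2\Big)+O\Big(\int_{\mathcal B}T^3r_i^{-2}B_i^2\Big).$$
Extend $r_i$, $T$ and $B_i$ to $\R^N$ by their Euclidean formulas. Since $2d\le N-3$, we have
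$$\int_{\R^N}(r_i/\mu)^{1/2}\,T^2r_i^{-2}B_i^2\,dX\le C\tau^2 .$$
So the cubic term is $O(\eta^3\tau^2)$. Replacing $\theta(y)$ by the constant $\theta(y_i)$ changes the main integrand by $O(r_i\cdot T^2r_i^{-2}B_i^2)$, and its integral by $O(\mu^{1/2}\tau^2)$. Extending the integral to $\R^N$ costs $O((\mu/\rho)^{1/2}\tau^2)$. After scaling we obtain
$$J(W_i)=J_0+\tau^2\theta(y_i)^2\mathcal F(\lambda_i,\xi_i)+O(\tau^2\eta^3+\omega^2/j).$$
The claim follows from \eqref{taylor} and \eqref{orders}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{pot}]
By summation it is enough to treat $\ww=w_i$.

\smallskip
\emph{Step 1.} We claim that
\begin{equation}\label{kato}
\int_M|z-z'|^{2-N}\bar B(z')^{p-1}\,d\nu_g(z')\le C\eps\qquad\text{for all }z\in M.
\end{equation}
Let $s:=(n-2)(p-1)$ and $K:=(\mu^\alpha\delta^{-m})^{p-1}$, so that $\bar B^{p-1}=K(\delta+\dist(\cdot,\Sigma_j))^{-s}$. By \eqref{gam}, $K\le A^{-m(p-1)}$. The region where $\dist(z',\Sigma_j)\ge1$ contributes at most $CK$.

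The other region lies in $\{|X|<3\}$. To estimate its contribution we may assume that $z=(x,y)$ lies in $\{|X|<5\}$, since otherwise the kernel is at most a constant times its value for $z=0$. We use $\dist(z',\Sigma_j)\ge|x'-x_j|$ and integrate first in $y'\in\R^m$. This gives the bound
$$CK\int_{|x'-x_j|<1}\frac{|x-x'|^{2-n}\,dx'}{(\delta+|x'-x_j|)^{s}}\le CK\int_0^1\frac{R\,dR}{(\delta+R)^s},$$
because the mean of $|x-\cdot|^{2-n}$ over a sphere of radius $R$ in $\R^n$ is at most $R^{2-n}$. If $s<2$, the right-hand side is at most $CK$. If $s\ge2$, it is at most
$$CK\delta^{2-s}|\log\delta|=C(\mu/\delta)^2|\log\delta|\le1/j .$$
This proves \eqref{kato}.

\smallskip
\emph{Step 2.} We use a variant of the $3G$ inequality of potential theory \cite{cfz}:
\begin{equation}\label{3g}
|z-z'|^{2-N}w_i(z')\le2^{N-2}w_i(z)\big(|z-z'|^{2-N}+|X_i-z'|^{2-N}\big).
\end{equation}
To check it, note that $w_i$ is a decreasing function of $r_i$, while $r_i^{N-2}w_i$ is increasing. If $r_i(z')\ge r_i(z)/2$, then $w_i(z')\le2^{N-2}w_i(z)$. Otherwise $|z-z'|\ge r_i(z)/2$ and $r_i(z)^{2-N}w_i(z')\le r_i(z')^{2-N}w_i(z)$. So \eqref{3g} holds. The first estimate of the lemma follows from \eqref{3g} and \eqref{kato}.

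\smallskip
\emph{Step 3.} We prove the second estimate. Outside $\bigcup_lD_l$ we have $B\le C\bar B$, so this region is covered by the first estimate. In $2D_l$ the weight $w_i$ is comparable to a multiple of $r_l^{-e}$, where $e=\alpha$ if $l=i$ and $e=0$ otherwise. Since $4+e<N$,
\begin{equation}\label{mass}
\int_{D_l}B^{p-1}r_l^{-e}\le C\mu^2\delta^{N-4-e}\le C\int_{D_l}\bar B^{p-1}r_l^{-e}.
\end{equation}
If $z\notin2D_l$, then $|z-\cdot|^{2-N}$ is comparable to a constant on $D_l$. By \eqref{mass}, all such balls together contribute at most $C\G(\bar B^{p-1}w_i)(z)\le C\eps w_i(z)$.

There is at most one $l$ with $z\in2D_l$, and for this index $r(z)=r_l(z)$. By \eqref{conv} with $s=4+e$, the ball $D_l$ contributes at most $C\mu^2r_l(z)^{-2}w_i(z)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lin}]
The operator $\mathcal S$ is a compact perturbation of the identity, so it suffices to prove the estimate. Suppose that it fails. Then there is a sequence of data with $A\to\infty$ and $j\to\infty$, and with $j$ as large as we wish in terms of $A$, such that
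$$\|(\phi,\kappa)\|_\ww=1,\qquad\|\mathcal S(\phi,\kappa)\|_\ww\to0 .$$
In particular $\eps\to0$. Let $\hat\phi:=\G(V\phi+\sum\kappa_{ia}Y_{ia})$, so that $\|\phi-\hat\phi\|_\ww\to0$. We have $|V\phi+\sum\kappa_{ia}Y_{ia}|\le CB^{p-1}\ww$. By Lemma \ref{pot},
\begin{equation}\label{decay}
|\hat\phi|\le C(\mu^2r^{-2}+\eps)\,\ww .
\end{equation}

Choose an arbitrary index $i$ for each term of the sequence. Consider the functions $\hat\phi(X_i+\mu X)/\ww(X_i)$ and the numbers $\kappa_{ia}/(\mu^\alpha\ww(X_i))$. In $D_i$ we have $\ww\le C\ww(X_i)$, and the rescaled metrics converge locally smoothly to the Euclidean one. By elliptic estimates, along a subsequence the functions converge in $C^1_{\rm loc}(\R^N)$ to some $\phi_\infty$, and the numbers converge to some $\bar\kappa_a$. The limits satisfy
$$-\Delta\phi_\infty=pU^{p-1}\phi_\infty+\sum_a\bar\kappa_aY_a,\qquad\int_{\R^N}\phi_\infty Y_a=0,\qquad|\phi_\infty|\le C(1+|X|)^{-2}.$$
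Test the equation with $\chi(|X|/R)Z_b$. The terms with a derivative of the cutoff are $O(R^{-2})$, so letting $R\to\infty$ gives $\bar\kappa_b=0$ for all $b$. Thus $\phi_\infty$ is the Newtonian potential of $pU^{p-1}\phi_\infty$. Iterating this representation, we find $\phi_\infty=O(|X|^{2-N})$ and $\phi_\infty\in\mathcal D^{1,2}(\R^N)$. So $\phi_\infty$ is a linear combination of the $Z_a$, and the orthogonality conditions force $\phi_\infty=0$.

Since the indices were arbitrary, $|\kappa|_\ww\to0$, and $\hat\phi/\ww\to0$ uniformly on $\{r\le R\mu\}$ for each fixed $R$. By \eqref{decay}, $\limsup\|(\phi,\kappa)\|_\ww\le CR^{-2}$. For large $R$ this is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{rem}]
By Lemma \ref{one} we can fix $c_0$ so that $c_0w\le\frac12\re W$. Problem \eqref{proj} is equivalent to
$$\mathcal S(\Phi,\kappa)=\big(\G\mathcal N(\Phi),0\big),\qquad\mathcal N(\Phi):=f(W+\Phi)-\sum_i\chi_iU_i^p-V\Phi .$$
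Let $\Lambda:=\bar B^{p-1}+j^{-1}B^{p-1}$. By Lemma \ref{pot},
\begin{equation}\label{Lam}
\G(\Lambda\ww)\le C\eps\,\ww\qquad\text{for }\ww\in\{w_1,\dots,w_k,w\}.
\end{equation}

\smallskip
\emph{Step 1: existence and proof of {\rm(i)}.} We claim that
\begin{equation}\label{N}
|\mathcal N(0)|\le C\Lambda w,\qquad|f'(W+\Phi)-V|\le C\Lambda\quad\text{if }\|\Phi\|_w\le c_0 .
\end{equation}
Outside $\bigcup_iD_i$ we have $V=0$, $B\le C\bar B$ and $B\le Cw$, so \eqref{N} is clear there.

In $D_i$, since $\alpha\ge4$, we have
$$B_i^{p-1}\big(j^{-1}+(r_i/\delta)^\alpha\big)\le C\Lambda .$$
By Lemma \ref{one} and \eqref{far}, $|W-U_i|\le C(j^{-2}w_i+B_*)$ in $D_i$. Also $\sum_{l\ne i}B_l^p\le CB_*^p\le CB_i^{p-1}B_*$ there. Hence $|\mathcal N(0)|\le CB_i^{p-1}(j^{-2}w_i+B_*)$. Since $B_*\asymp(r_i/\delta)^\alpha w_i$, the first bound follows. Moreover,
$$|W+\Phi-U_i^0|\le C(\eta B_i+w_i)\le CB_i\big(j^{-1}+(r_i/\delta)^\alpha\big)\quad\text{in }D_i,$$
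and \eqref{fprime} gives the second bound.

By \eqref{Lam}, \eqref{N} and Lemma \ref{lin}, the map which sends $\Phi$ to the first component of $\mathcal S^{-1}(\G\mathcal N(\Phi),0)$ has Lipschitz constant at most $C\eps$ on $\{\|\Phi\|_w\le c_0\}$. Its value at $0$ has norm at most $C\eps$. So it has a unique fixed point in this ball, and $\|(\Phi_k,\kappa)\|_w\le C\eps$. Since $\mu^\alpha w(X_i)\asymp\omega$, we obtain (i). The function $\Phi_k$ is smooth by elliptic regularity.

\smallskip
\emph{Step 2: proof of {\rm(ii)}.} The map $(\Phi,\kappa,\mathbf y,\mathbf t)\mapsto\mathcal S(\Phi,\kappa)-(\G\mathcal N(\Phi),0)$ does not involve $V$. Since $\re(W+\Phi)>0$, it is smooth, and it is holomorphic in $(\Phi,\kappa,\mathbf t)$. Its differential in $(\Phi,\kappa)$ differs from $\mathcal S$ by $O(\eps)$ in the norm $\|\cdot\|_w$, so it is invertible. The implicit function theorem and the uniqueness give the regularity with values in $C(M;\C)$. By the equation, it also holds with values in $H^1(M)$, and so $\widetilde J_k$ has the same regularity. The other assertions follow from the uniqueness.

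\smallskip
\emph{Step 3: proof of {\rm(iii)}.} It is enough to treat $\ell=k$. Let
$$v:=\sum_{i<k}W_i+\Phi_{k-1},\qquad\tilde u:=v+W_k,\qquad u:=W+\Phi_k=\tilde u+\phi_k .$$
Let $\kappa'$ be the multipliers associated with $v$, and put $\kappa'_{ka}:=0$. Then
\begin{equation}\label{Ek}
J'(\tilde u)=\sum_{i,a}\kappa'_{ia}Y_{ia}-\mathcal E,\qquad\mathcal E:=f(v+W_k)-f(v)-\chi_kU_k^p .
\end{equation}
Outside $D_k$ we have $|\mathcal E|\le CB^{p-1}B_k$. In $D_k$ we have $|\mathcal E|\le CB^{p-1}(|v|+|W_k-U_k|)$ and $|v|\le CB_*\le Cw_k$. Therefore
\begin{equation}\label{Ebound}
|\mathcal E|\le CB^{p-1}w_k\quad\text{in }M.
\end{equation}
By (i) and \eqref{far}, $|\Phi_{k-1}|\le C\eps B_*$ in $D_k$. Hence
\begin{equation}\label{orth}
\int_M\phi_kY_{ia}=0\ \text{ for }i<k,\qquad\int_M\phi_kY_{ka}=-\int_M\Phi_{k-1}Y_{ka}=O(\omega^2).
\end{equation}

We subtract \eqref{Ek} from \eqref{proj}. This shows that the first component of $\mathcal S(\phi_k,\kappa-\kappa')$ is
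$$\G\big(\mathcal E+f(u)-f(\tilde u)-V\phi_k\big).$$
Both $u-W$ and $\tilde u-W$ lie in the ball $\{\|\Phi\|_w\le c_0\}$. So \eqref{N} gives $|f(u)-f(\tilde u)-V\phi_k|\le C\Lambda|\phi_k|$. Now we apply Lemma \ref{lin} with the weight $w_k$. By Lemma \ref{pot}, \eqref{Lam}, \eqref{Ebound} and \eqref{orth},
$$\|\phi_k\|_{w_k}\le C+C\eps\|\phi_k\|_{w_k}+C\omega .$$
The norm on the left is finite because $M$ is compact. Thus $|\phi_k|\le Cw_k$ in $M$. Finally, in $D_k$ we have $|\phi_k|\le|\Phi_k|+|\Phi_{k-1}|\le C\eps w\le C\eps w_k$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{red}]
\emph{Proof of {\rm(i)}.} Let $\partial_{lb}$ denote $\partial_{t_{lb}}$ if $0\le b\le n$, and $\mu\,\partial/\partial(y_l)_{b-n}$ if $n<b\le N$. We differentiate $\widetilde J_k$ and the orthogonality conditions in \eqref{proj}. This gives, for all $l$ and $b$,
\begin{equation}\label{sys}
0=\partial_{lb}\widetilde J_k=\sum_{i,a}\kappa_{ia}\Big(\int_MY_{ia}\,\partial_{lb}W_l-\int_M\Phi_k\,\partial_{lb}Y_{ia}\Big).
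\end{equation}
The second integral vanishes for $i\ne l$, and it is $O(\omega)$ for $i=l$. Since $|\partial_{lb}(\chi_lU_l^p)|\le CB_l^p$, we have $|\partial_{lb}W_l|\le CB_l$. By \eqref{far},
$$\sum_{i\ne l}\sum_a\Big|\int_MY_{ia}\,\partial_{lb}W_l\Big|\le C\mu^\alpha\sum_{i\ne l}B_i(X_l)\le C\omega^2 .$$

The functions $\mu^\alpha(\partial_{lb}W_l)(X_l+\mu X)$ are bounded by $C(1+|X|)^{2-N}$. By elliptic estimates, as $j\to\infty$ they converge locally uniformly to the decaying solution of $-\Delta\phi=pU^{p-1}Z_b$, which is $Z_b$. The convergence is uniform in the parameters. Hence
$$\int_MY_{la}\,\partial_{lb}W_l=\int_{\R^N}Y_aZ_b+o(1).$$
So the system \eqref{sys} is strictly diagonally dominant, and $\kappa=0$. The function $W+\Phi_k$ is real and positive, and therefore it solves \eqref{ya}.

\smallskip
\emph{Proof of {\rm(ii)}.} We may assume that $\ell=k$, and we keep the notation of Step 3 above. By \eqref{far}, \eqref{elem} and \eqref{mass} with $e=0$,
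\begin{equation}\label{out}
\int_{M\setminus D_k}B^{p-1}B_k^2\le CB_*^{p-1}\int_{M\setminus D_k}B_k^2\le C(\mu/\delta)^N\le\eps\omega^2 .
\end{equation}
Moreover,
\begin{equation}\label{in}
\int_{D_k}B^{p-1}w_k^2\le C\mu^2\omega^2\int_{D_k}r_k^{-N-2}\le C\omega^2 .
\end{equation}

We first compare $u$ with $\tilde u$. By \eqref{trap}, \eqref{proj}, \eqref{Ek} and \eqref{Ebound},
$$|J(u)-J(\tilde u)|\le\sum_a|\kappa_{ka}|\,\Big|\int_M\phi_kY_{ka}\Big|+C\int_MB^{p-1}\big(w_k+|\phi_k|\big)|\phi_k| .$$
Here the multipliers with $i<k$ have disappeared because of \eqref{orth}. The first term on the right is $O(\omega^3)$. The second is $O(\eps\omega^2)$, by Proposition \ref{rem}(iii), \eqref{out} and \eqref{in}.

Next, the equation for $v$ gives
\begin{gather*}
J(\tilde u)-J(v)-J(W_k)=\sum_{i<k}\sum_a\kappa'_{ia}\int_MY_{ia}W_k-\int_M\Theta,\\
\Theta:=F(v+W_k)-F(v)-f(v)W_k-F(W_k).
\end{gather*}
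The sum is $O(\omega S_k)=O(\omega^3)$. Outside $D_k$ we have $|\Theta|\le CB^{p-1}B_k^2$, and \eqref{out} applies. In $D_k$ we have $|v|\le CB_*\le CB_k$. Since $p<2$, this gives
$$|\Theta-f(W_k)v|\le C\big(B_k^{p-1}B_*^2+B_*^pB_k\big)\le CB_*^pB_k\quad\text{in }D_k .$$
The integral of the right-hand side over $D_k$ is at most $CB_*^p\mu^\alpha\delta^2=C(\mu/\delta)^N$. Altogether,
$$\widetilde J_k=\widetilde J_{k-1}+J(W_k)-\Upsilon_k+O(\eps\omega^2),\qquad\Upsilon_k:=\int_{D_k}f(W_k)\,v .$$
Together with Lemma \ref{one}, this is \eqref{incr}.

It remains to estimate $\Upsilon_k$. In $D_k$ we have $|v|\asymp\sum_{i<k}B_i\asymp\mu^{-\alpha}S_k$, and $\int_{D_k}|W_k|^p\asymp\mu^\alpha$. Hence $|\Upsilon_k|\le CS_k$. For real $\mathbf t$ the functions $v$ and $W_k$ are nonnegative, and so $\Upsilon_k\ge cS_k$.
\end{proof}

\end{document}
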